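\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Harbourne's theorem in all dimensions]{Powers of general linear forms and Harbourne's interpolation theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the dimension of every Cremona reduced system of hypersurfaces of degree $d$ in $\PP^n$ with multiplicities $m_i$ at general points such that $\sum m_i<(n+1)d$. Both $n$ and the number of points are arbitrary. For $n=2$ this is a theorem of Harbourne. The formula solves the interpolation problem whenever the Weyl group of the configuration is finite or affine, including eight points in $\PP^4$ and nine points in $\PP^5$. It therefore determines the Hilbert function, and decides the Weak Lefschetz Property, of every artinian ideal generated by at most eight powers of general linear forms.
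\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=K[x_1,\dots,x_r]/(\ell_1^{a_1},\dots,\ell_N^{a_N})$, where the $\ell_i$ are general linear forms. Mir\'o-Roig \cite{MR} decided when $A$ has the Weak Lefschetz Property (WLP) for $r+1$ squares, proving a conjecture from \cite{HSS}, and asked what happens for arbitrary $r$, $N$ and $a_i$. Boij and Lundqvist \cite{BL1} later treated $r+1$ equal powers. The quotient of $A$ by a general linear form is an algebra of the same kind, so the question is one about Hilbert functions. By inverse systems it becomes the interpolation problem: how many forms of degree $d$ on $\PP^n$ have multiplicities $m_1,\dots,m_N$ at general points?

The answer is known for $N\le n+3$ points, that is, for $r+2$ powers; see Sturmfels--Xu \cite{SX}, Laface--Postinghel--Santana S\'anchez \cite{LPS}, and \cite{BL2}. For any number of points, Brambilla, Dumitrescu and Postinghel \cite{BDP1} found it when $\sum m_i\le nd$, and slightly beyond. In the plane, Harbourne \cite{Ha} reached $\sum m_i\le 3d$ for Cremona reduced systems by placing the points on a cubic. De Volder and Laface \cite{DL} settled eight points in $\PP^3$. For eight points in $\PP^4$ a conjectural answer appears in \cite{BDP3}. For $r+3$ equal powers with $r\le 6$, the socle degree is studied in \cite{BL2}.

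Our purpose is to extend Harbourne's theorem to every dimension, in the range $\sum m_i<(n+1)d$ (Theorem \ref{main}). There the Hilbert function of $A$ is the coefficient of $\prod(1-z^{a_i})/(1-z)^r$ plus one explicit correction for each set of $r+2$ generators. So in this range the phenomenon behind the failure of the WLP in \cite{MR} accounts for the whole deviation from the Koszul count.

We place the points on an elliptic normal curve lying on a rational scroll. The blow-up of $\PP^n$ is then a moduli space of rank two sheaves on the blow-up of the scroll, whatever the number of points. Changing the polarization produces explicit flips, and the secant varieties of the curve give a vanishing theorem on the last model. Counting sections by flips is Thaddeus's method \cite{Th}; for sheaves on surfaces see \cite{GNY}. Modular descriptions of blow-ups of $\PP^n$ are due to Bauer \cite{Ba} for $n+3$ points and to Mukai \cite{Mu} for eight points in $\PP^4$. They are developed in \cite{CCF} and, for $n+4$ points, in \cite{ACKM}.

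Section 2 collects the results that we quote and states the main theorem and its corollaries. Section 3 contains the proofs.

\section{Background and preparatory results}

The field $K$ is algebraically closed of characteristic zero. Our statements concern generic ranks of matrices of integer polynomials, so we take $K=\mathbb C$. We set $\binom{a}{n}=0$ for $a<n$, and write $\one_I\in\ZZ^N$ for the indicator vector of $I\subset\{1,\dots,N\}$.

A graded artinian algebra $A$ has the \emph{WLP} if $\times\ell:[A]_{d-1}\to[A]_d$ has maximal rank for all $d$, where $\ell$ is a general linear form. Let $\cL_n(d;m_1,\dots,m_N)$ be the vector space of forms of degree $d$ on $\PP^n$ with multiplicity at least $m_i$ at the $i$-th of $N$ general points. An exponent on a multiplicity denotes repetition. By Emsalem and Iarrobino \cite{EI},
\begin{equation}\label{dual}
\dim\big[K[x_1,\dots,x_r]/(\ell_1^{a_1},\dots,\ell_N^{a_N})\big]_d=\dim\cL_{r-1}(d;m_1,\dots,m_N),
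\end{equation}
where $m_i=\max(d-a_i+1,0)$. The standard Cremona transformation shows that this dimension is unchanged if we add $(n-1)d-(m_1+\dots+m_{n+1})$ to each of $d,m_1,\dots,m_{n+1}$ and then replace negative multiplicities by zero.

We use two facts about an elliptic normal curve $C\subset\PP^n$. Its normal bundle is semistable \cite{EL}. If $n+1=2a$, the union of the spans of $a-1$ points of $C$ lies on two independent hypersurfaces of degree $a$ \cite{Fi}.

Next we recall how moduli of sheaves vary. Let $S$ be a smooth rational surface with $-K_S$ effective. Let $\xi_0$ be a divisor class with $\xi_0^2=-(n+3)$ and odd intersection with some class. For $\xi\equiv\xi_0\pmod{2\operatorname{Pic}S}$ put
$$\lambda(\xi)=(\xi^2+n+3)/4 .$$
The \emph{walls} are the hyperplanes $\xi^\perp$ with $\lambda(\xi)\ge0$ that meet the ample cone. They are locally finite in that cone. For such a $\xi$ we have $H^0(\pm\xi)=H^2(\pm\xi)=0$, so Riemann--Roch gives
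\begin{equation}\label{h1}
h^1(\pm\xi)=\tfrac12(n+1\pm\xi\cdot K_S)-2\lambda(\xi).
\end{equation}
If $\lambda(\xi)=0$, let $P(\xi)$ be the projective space of lines in $H^1(\xi)$. It parametrizes the nonsplit extensions
$$0\to\cO_S((\xi_0+\xi)/2)\to E\to\cO_S((\xi_0-\xi)/2)\to0 .$$

\begin{proposition}\label{moduli}
For an ample class $\alpha$ on no wall, let $M_\alpha$ be the moduli space of $\alpha$-slope stable torsion-free sheaves of rank two with $c_1=\xi_0$ and $c_2=0$.
\begin{itemize}
\item[(1)] $M_\alpha$ is a fine moduli space and depends only on the chamber of $\alpha$. It is empty or smooth and projective of dimension $n$.
\item[(2)] Suppose that $\alpha$ crosses a single wall, defined only by $\pm\xi$ with $\lambda(\xi)=0$, from $\xi\cdot\alpha>0$ to $\xi\cdot\alpha<0$. Then $P(-\xi)$ is removed and $P(\xi)$ is inserted. If both are nonempty, the normal bundle of $P(-\xi)$ is a sum of copies of $\cO(-1)$. The new space is obtained by blowing up $P(-\xi)$ and contracting the exceptional divisor $P(-\xi)\times P(\xi)$ onto $P(\xi)$.
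\item[(3)] Let $\mathcal E$ be a universal sheaf and $\mu(\beta)=(c_2(\mathcal E)-\frac14c_1(\mathcal E)^2)/\beta$ the Donaldson class. If $\omega$ is a rational ample class in the closure of the chamber, then $\mu(\omega)$ is nef. It is big on every component containing an $\omega$-slope stable vector bundle.
\end{itemize}
\end{proposition}

\begin{proof}
For (1) and (2) see \cite{EG} and \cite{FQ}. Part (3) follows from the theorem of Le Potier and Li: a multiple of $\mu(\omega)$ is the pull-back of an ample class under a morphism that separates $\omega$-slope stable bundles \cite[\S8.2]{HL}.
\end{proof}

The universal extension on $S\times P(\xi)$ has $c_2-\frac14c_1^2=-\frac14(\xi+h)^2$, where $h$ is the hyperplane class. Hence
\begin{equation}\label{line}
\mu(\beta)\cdot(\text{a line in }P(\xi))=-\tfrac12\,\xi\cdot\beta .
\end{equation}

\begin{definition}
A \emph{join} is a triple $T=(s,I,J)$, with $I,J\subset\{1,\dots,N\}$, of one of two kinds: $s=0$, $I=\emptyset$ and $J$ is arbitrary; or $s$ is a positive integer, $|I|=n+3$ and $J\subset I$. We put
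$$c_T=2s+|J|,\qquad e_T=s(n+1)+|J|-1,\qquad y_T=s\one_I+\one_J,$$
$$\kappa_T=s\sum_{i\in I}m_i+\sum_{i\in J}m_i-e_Td .$$
\end{definition}

Geometrically, $T$ is the join of the points indexed by $J$ with $s$ copies of the rational normal curve through the points indexed by $I$. These cycles and the numbers $\kappa_T$ come from \cite{BDP2}, which conjectured the formula below for $N=n+3$. That case is proved in \cite{LPS}.

\begin{theorem}\label{main}
Let $n\ge2$, $N\ge n+1$ and $d\ge m_1\ge\dots\ge m_N\ge0$. Assume that
\begin{itemize}
\item[(A)] $m_1+\dots+m_{n+1}\le(n-1)d$, that is, the system is Cremona reduced;
\item[(B)] $m_1+\dots+m_N<(n+1)d$.
\end{itemize}
Then
\begin{equation}\label{formula}
\dim\cL_n(d;m_1,\dots,m_N)=\sum_{T=(s,I,J)}(-1)^{|J|}\binom{n+\kappa_T-c_T}{n}.
\end{equation}
Only joins with $c_T\le n-1$ contribute.
\end{theorem}

Under \eqref{dual}, the terms with $s=0$ add up to the coefficient of $z^d$ in $\prod(1-z^{a_i})/(1-z)^{n+1}$.

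The Weyl group of $N$ points in $\PP^n$ is finite or affine exactly when $N(n-1)\le(n+1)^2$. This means that $N\le n+3$, or $n=2$ and $N\le9$, or $n\in\{3,4\}$ and $N\le8$, or $(n,N)=(5,9)$.

\begin{corollary}\label{tame}
Let $n\ge2$, $N\ge n+1$ and $N(n-1)\le(n+1)^2$. Cremona transformations reduce any system to one with $d\le0$ or $d<\max m_i$, to one covered by Theorem \ref{main}, or to one of
$$\cL_2(3k;k^9),\qquad\cL_3(2k;k^8),\qquad\cL_5(3k;(2k)^9).$$
These three have dimensions $1$, $k+1$ and $k+1$.
\end{corollary}

Since interpolation on $\PP^1$ is trivial, this computes the Hilbert function and decides the WLP for at most eight arbitrary powers in any number of variables, and for nine powers in at least seven variables. It also computes the Hilbert function of nine powers in six variables.

\begin{corollary}\label{wlp}
Let $A=K[x_1,\dots,x_r]/(\ell_1^{a_1},\dots,\ell_N^{a_N})$ with $N\ge r\ge4$ and $\ell_i$ general.
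\begin{itemize}
\item[(1)] Let $d\ge2$, $n=r-2$ and $m_i=\max(d-a_i+1,0)$. If (A) and (B) hold, the dimension of the kernel of $\times\ell:[A]_{d-1}\to[A]_d$ is the sum of the terms of \eqref{formula} with $s\ge1$.
\item[(2)] If $(r,N)=(6,8)$ and all $a_i=t$, then $A$ has the WLP if and only if $t\in\{1,2,3,4,6\}$.
\item[(3)] If $(r,N)=(7,9)$ and all $a_i=t$, then $A$ has the WLP if and only if $t\le2$.
\end{itemize}
\end{corollary}

\section{Proof of the main Theorem}

We begin with an arithmetic lemma, which will list all the walls that we meet. Call $\theta\in[0,1]^N$ \emph{admissible} if any $n+1$ of its entries have sum at most $n-1$, and $\sum\theta_i\le n+1$. For integers $s\ge0$ and $e$, and $y\in\ZZ^N$, put
$$\lambda(s,e,y)=(2s+1)e-(n-1)s(s+1)+1-\sum y_i^2 .$$

\begin{lemma}\label{arith}
Let $\theta$ be admissible. If $\lambda(s,e,y)\ge0$ and $\sum y_i\theta_i>e$, then $\lambda(s,e,y)=0$ and $(e,y)=(e_T,y_T)$ for a join $T=(s,I,J)$. Moreover $c_T\le n-1$.
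\end{lemma}

\begin{proof}
We prove the first assertion by induction on $s$. Replacing a negative $y_i$ by zero preserves the hypotheses and strictly increases $\lambda$. So it suffices to treat $y\ge0$.

If $s=0$, then $\lambda-1+\sum y_i^2=e<\sum y_i$. Hence $\lambda=0$, $y=\one_J$ and $e=|J|-1$.

Let $s\ge1$, and let $P$ index $n+1$ largest entries of $y$. Since $\theta_i\le1$ and $\sum\theta_i\le n+1$, we have $\sum_Py_i\ge\sum y_i\theta_i>e$. Put $e'=e-(n-1)$ and $y'=y-\one_P$. Then $\sum y_i'\theta_i>e'$, and
$$\lambda(s-1,e',y')=\lambda(s,e,y)+2\Big(\sum_Py_i-e-1\Big).$$
Both summands on the right are nonnegative. By induction both vanish, and $(e',y')$ comes from a join $(s-1,I',J')$. In particular
\begin{equation}\label{P}
\sum_Py_i'=e'-1=(s-1)(n+1)+|J'|-2 .
\end{equation}

If $s=1$, then \eqref{P} gives $|J'\setminus P|=2$, and $(e,y)$ comes from $(1,P\cup J',P\cap J')$. If $s\ge2$ and $P\subset I'$, then \eqref{P} shows that both elements of $I'\setminus P$ lie in $J'$, and $(e,y)$ comes from $(s,I',P\cap J')$.

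Suppose that $s\ge2$ and $P\not\subset I'$. Some $i\in P$ has $y_i=1$, so all entries outside $P$ are at most $1$. This forces $s=2$ and $J'\subset P$, and \eqref{P} gives $|P\cap I'|=n-1$. Thus
$$y=\one_{P\cup I'}+\one_{P\cap I'}+\one_{J'},\qquad|P\cup I'|=n+5,\qquad e=2n-1+|J'| .$$
Let $\rho$ be the $(n+1)$-st largest entry of $\theta$. Any $n-1$ entries have sum at most $n-1-2\rho$, and any $n+5$ have sum at most $n-1+\min(4\rho,2)$. As $\min(4\rho,2)-2\rho\le1$, we get $\sum y_i\theta_i\le e$, a contradiction.

For the last assertion put $u_i=1-\theta_i$. Any $n+1$ of the $u_i$ have sum at least $2$, so any $n$ have sum at least $1$. Put $\sigma=\sum_Iu_i-2\ge0$ if $s\ge1$, and $\sigma=0$ otherwise. The hypothesis $\sum y_i\theta_i>e$ reads
$$s\sigma+\sum_Ju_i<1 .$$
Hence $|J|\le n-1$, which settles $s=0$. If $s\ge1$, any two $u_i$ with $i\in I$ have sum at most $\sigma$. Choose $J\subset Q\subset I$ with $|Q|=n+1$. If $c_T\ge n$, then $|Q\setminus J|\le2s+1$, and we obtain the contradiction $2\le\sum_Qu_i\le\sum_Ju_i+s\sigma+1<2$.
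\end{proof}

Direct substitution gives $\lambda(s,e_T,y_T)=0$ for every join. Taking $\theta_i=m_i/d$, we see that $\kappa_T>0$ implies $c_T\le n-1$. This is the last assertion of Theorem \ref{main}.

\begin{lemma}\label{cone}
It suffices to prove Theorem \ref{main} for odd $n\ge7$.
\end{lemma}

\begin{proof}
Taking cones identifies $\cL_n(d;m_1,\dots,m_N)$ with $\cL_{n+1}(d;d,m_1,\dots,m_N)$, and preserves (A) and (B). Give the vertex the index $0$. For the second system, a join with $s\ge1$ and $0\notin I$ has
$$\kappa_T=s\Big(\sum_Im_i-(n+2)d\Big)+d-\sum_J(d-m_i)\le0$$
by (B). The other joins come in pairs, according to whether $0\in J$. Each pair corresponds to one join $T$ of the first system, with the same $\kappa_T$. By Pascal's identity the two terms of the pair add up to the term of $T$. So both sides of \eqref{formula} are unchanged.
\end{proof}

Until the end of the proof of the theorem, $n\ge7$ is odd. Let $C_0\subset\PP^n$ be the cycle of $n+1$ lines joining consecutive coordinate points. It is a limit of elliptic normal curves, by the Tate degeneration.

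\begin{lemma}\label{lc}
There are an elliptic normal curve $C\subset\PP^n$ and an effective divisor $\Delta$ of degree $n+1$, of multiplicity at least $n-1$ along $C$, such that $(\PP^n,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
Write $n+1=2a$. Let $F$ be a form of degree $a$ vanishing on the span of any $a-1$ points of an elliptic normal curve $C$. Its polarization satisfies $F(p,p,p_2,\dots,p_{a-1})=0$ for points of $C$. Since $C$ spans $\PP^n$, the form $F$ has multiplicity at least $a-1$ along $C$. As recalled in Section 2, there is a pencil of such forms.

As $C$ tends to $C_0$, any limit of these pencils consists of forms of multiplicity at least $a-1$ along $C_0$. The space of such forms is spanned by the monomials $x^\nu$ of degree $a$ with $\nu_i+\nu_{i+1}\le1$ for all $i$ modulo $n+1$. There are exactly two: $x_0x_2\cdots x_{n-1}$ and $x_1x_3\cdots x_n$. Hence the normal crossing divisor $x_0\cdots x_n=0$ is a limit of sums $\Delta$ of two members of the pencils. Log canonicity is an open condition, so we may take $C$ near $C_0$.
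\end{proof}

Fix such $C$ and $\Delta$. Let $Y=\PP^1\times\PP^1$, $H=\cO(1,\frac{n-1}2)$ and $f=\cO(0,1)$, so that $H^2=n-1$ and $H\cdot f=1$. Choose nonisomorphic line bundles $G_1,G_2$ of degree two on $C$ with $G_1\otimes G_2^{(n-1)/2}=\cO_C(1)$. They embed $C$ in $Y$ as an anticanonical curve. The restriction $H^0(Y,H)\to H^0(\cO_C(1))$ is bijective, so $|H|$ gives embeddings $C\subset Y\subset\PP^n$.

Choose very general points $p_1,\dots,p_N\in C$. Let $S$ be the blow-up of $Y$ at these points, with exceptional curves $\varepsilon_i$. Let $X$ be the blow-up of $\PP^n$ at the same points, with hyperplane class $h$ and exceptional divisors $E_i$. On $S$, the strict transform of $C$ has class
$$-K_S=2H-(n-3)f-\sum\varepsilon_i .$$
We call a positive multiple of $H-\sum\theta_i\varepsilon_i$ \emph{admissible} if $\theta$ is. Put
$$D=dH-\sum m_i\varepsilon_i,\qquad B=(n+1)H-(n-1)\sum\varepsilon_i .$$
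By (A) and (B), the class $D+\delta B$ is admissible for all small $\delta\ge0$.

\begin{lemma}\label{ample}
Every admissible class is nef, and $D+\delta B$ is ample for all small $\delta>0$.
\end{lemma}

\begin{proof}
An admissible class is nonnegative on $C$. Let $\Gamma\ne C$ be an irreducible curve, of class $jH+bf-\sum y_i\varepsilon_i$. If $\Gamma\cdot C=0$, then $\sum y_ip_i$ is linearly equivalent on $C$ to $jH+bf$, and some $y_i\ne0$ because $-K_Y$ is ample. This is impossible for very general points. So $\Gamma\cdot C\ge1$, and $\Gamma^2\ge-1$ by adjunction.

If $j=0$, then $\Gamma$ has class $f$, $\varepsilon_i$ or $f-\varepsilon_i$, and admissible classes are nonnegative on it. Let $j\ge1$ and $e=\Gamma\cdot H=j(n-1)+b$. Then
$$\lambda(j,e,y)=\Gamma^2+1+b,\qquad\lambda(j-1,e,y)=\Gamma^2+1-b .$$
Suppose that $\sum y_i\theta_i>e$. By Lemma \ref{arith} neither number is positive. So both vanish and $b=0$. The same lemma now gives $e\ge j(n+1)-1>j(n-1)$, a contradiction. This proves nefness.

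Write $\omega=D+\delta B$ as a multiple of $H-\sum\theta_i\varepsilon_i$, and put $\rho=\theta_{n+1}>0$. We have $\theta_i^2\le\theta_i-\rho(1-\theta_i)$ for $i\le n+1$, and $\theta_i^2\le\rho\theta_i$ for $i>n+1$. Therefore
$$\sum\theta_i^2\le n-1-\rho\Big(n+1-\sum\theta_i\Big)<n-1,$$
so $\omega^2>0$. Also $\omega\cdot C>0$. If $\omega\cdot\Gamma=0$ for an irreducible curve $\Gamma$, the Hodge index theorem gives $\Gamma^2=-1$, and so $\Gamma\cdot C=1$. Since nefness holds for an interval of values of $\delta$, we also have $B\cdot\Gamma=0$. But
$$B=(n-1)C-(n-3)\big(H-(n-1)f\big),$$
so $n-3$ would divide $n-1$. This is false for $n\ge7$. By Nakai's criterion $\omega$ is ample.
\end{proof}

Fix a rational $0<\delta<1$ so small that $\omega=D+\delta B$ is ample and admissible, and that every nonzero $\kappa_T$ with $c_T\le n-1$ keeps its sign when $D$ is replaced by $\omega$. Let $\cD=dh-\sum m_iE_i$. We use the same letter for its strict transforms.

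\begin{proposition}\label{model}
There is a sequence of flips from $X$ to a smooth projective variety $M$ with the following properties.
\begin{itemize}
\item[(1)] Each flip is as in Proposition \ref{moduli}(2), with center $\PP^{c-1}$ and normal bundle $\cO(-1)^{n+1-c}$, where $2\le c\le n-1$.
\item[(2)] $\chi(M,\cD)$ is the right side of \eqref{formula}.
\item[(3)] $\cD-\delta K_M$ is nef and big.
\end{itemize}
\end{proposition}

\begin{proof}
(1) We apply Proposition \ref{moduli} with $\xi_0=H-(n+1)f$. Every class congruent to $\xi_0$ has odd degree on $f$. Up to sign, it can be written uniquely as
$$\xi=(2s+1)H+\big(2e-(2s+1)(n-1)\big)f-2\sum y_i\varepsilon_i,\qquad s\ge0 .$$
We compute
$$\lambda(\xi)=\lambda(s,e,y),\qquad\xi\cdot\Big(H-\sum\theta_i\varepsilon_i\Big)=2\Big(e-\sum y_i\theta_i\Big),$$
$$-\xi\cdot K_S=4e-(2s+1)(n-3)-2\sum y_i .$$
Let $\xi_T$ be the class attached to a join $T$. Then $\xi_T\cdot D=-2\kappa_T$. If $\xi_T$ defines a wall, \eqref{h1} gives
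\begin{equation}\label{dims}
h^1(-\xi_T)=c_T,\qquad h^1(\xi_T)=n+1-c_T .
\end{equation}
Consider polarizations $\alpha=\beta+\tau f$ with $\beta$ ample and admissible and $\tau>0$. If $\lambda(\xi)\ge0$, $\xi\cdot f>0$ and $\xi\cdot\alpha\le0$, then $\xi\cdot\beta<0$. By Lemma \ref{arith}, $\xi=\xi_T$ for a join with $c_T\le n-1$. These classes all have the same square, so they define distinct hyperplanes. After a small perturbation, any path of such polarizations therefore crosses walls one at a time, as in Proposition \ref{moduli}(2).

Start with $\beta_1=H-\eta\sum\varepsilon_i$ for a very small $\eta>0$. The only $\xi_T$ negative on $\beta_1$ are $\xi_0$ and the classes $\xi_i=\xi_0+2f-2\varepsilon_i$, which come from $s=0$ and $|J|\le1$.

For $\tau>2$ the moduli space is empty. Indeed, any sheaf with our invariants has odd degree on the general fiber. So it has a saturated rank one subsheaf $F$ for which $\xi=2c_1(F)-\xi_0$ satisfies $\xi\cdot f>0$. Computing $c_2$ gives $\lambda(\xi)\ge0$, and stability would give $\xi\cdot\alpha<0$. No such $\xi$ exists.

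Now decrease $\tau$. At $\tau=2$ we obtain $P(\xi_0)\cong\PP^n$, the projective space of
$$H^1(S,\xi_0)=H^1\big(Y,\cO(1,-\tfrac{n+3}2)\big).$$
This is the irreducible representation of $SL_2\times SL_2$ of highest weight $(1,\frac{n-1}2)$. The closed orbit in $P(\xi_0)$ is $Y$, embedded by $|H|$.

By \eqref{dims}, crossing $\xi_i^\perp$ blows up the single point $P(-\xi_i)$. We may cross this wall first, so the point is an extension $0\to\cO(\xi_0)\to E\to\cO\to0$. It admits a nonzero map from $\cO(\varepsilon_i-f)$. Since $H^0(\xi_0+f-\varepsilon_i)=0$, the section of $\cO(f-\varepsilon_i)$ lifts to $E$. Equivalently, the extension class lies in the kernel of
$$H^1(Y,\xi_0)\to H^1(Y,\mathcal I_{p_i}(\xi_0+f)),$$
the map given by the equation of the fiber through $p_i$. Conversely, every class in this kernel is destabilized at the wall. So the kernel is a line. It is stable under the Borel subgroup fixing $p_i$, and hence it is the point $p_i\in Y\subset\PP^n$. Thus the moduli space for small $\tau$ is $X$.

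By \eqref{line}, on $X$ we have
\begin{equation}\label{mu}
\mu(D)=\cD,\qquad\mu(B)=-K_X .
\end{equation}
Finally move $\beta$ from $\beta_1$ to $\omega$, keeping $\tau>0$ very small, and put $M=M_{\omega+\tau f}$. We cross exactly the walls $\xi_T^\perp$ with $c_T\ge2$ and $\xi_T\cdot\omega<0$. With \eqref{dims}, this proves (1). The flips change neither the variety nor the family of sheaves in codimension one, so \eqref{mu} holds on each model.

\vskip 2mm
(2) By the choice of $\delta$, each wall crossed has $\kappa_T\ge0$, and every $T$ with $\kappa_T>0$ occurs. The first wall gives $\chi(\PP^n,dh)=\binom{n+d}n$. Consider any later wall, including those of the blow-ups, and write $c=c_T$ and $\kappa=\kappa_T$. By \eqref{line}, the old divisor $\cD_-$ has degree $-\kappa$ on the center when $c\ge2$. On the common blow-up, the exceptional divisor is $G=\PP^{c-1}\times\PP^{n-c}$, with $\cO_G(-G)=\cO(1,1)$. The new divisor is $\cD_+=\cD_--\kappa G$. Hence
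\begin{align*}
\chi(\cD_+)-\chi(\cD_-)&=-\sum_{i=0}^{\kappa-1}\chi\big(\cO_G(i-\kappa,i)\big)\\
&=(-1)^c\sum_{i=0}^{\kappa-1}\binom{\kappa-i-1}{c-1}\binom{i+n-c}{n-c}=(-1)^c\binom{n+\kappa-c}{n}.
\end{align*}
Adding these changes proves (2).

\vskip 2mm
(3) We have $\cD-\delta K_M=\mu(\omega)$. By Proposition \ref{moduli}(3), it suffices to show that the general $E\in M$, which is locally free, is $\omega$-slope stable. Otherwise there is an exact sequence
$$0\to\cO((\xi_0+\xi)/2)\to E\to\mathcal I_Z((\xi_0-\xi)/2)\to0$$
with $\xi\cdot\omega=0$, $\xi\cdot f<0$ and $Z$ of length $\lambda=\lambda(\xi)$. There are finitely many such $\xi$. For each one, the extensions depend on at most
$$2\lambda+\big(h^1(\xi)+\lambda\big)-1=n-\lambda-h^1(-\xi)$$
parameters, by \eqref{h1}. So some $\xi$ has $\lambda=0$ and $P(\xi)\cong\PP^n$.

Every extension in $P(\xi)$ is $\omega$-semistable. Being nonsplit, it has only one line subbundle of the same $\omega$-slope, so it is $(\omega+\tau f)$-stable. We obtain a surjective morphism $\PP^n\to M$. This is impossible, since $M$ has Picard number $N+1>1$.
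\end{proof}

\noindent{\em Proof of Theorem} \ref{main}.
Let $\pi:X\to\PP^n$ be the blow-up. By Lemma \ref{lc}, the divisor $\Delta_X=\pi^*\Delta-(n-1)\sum E_i$ is effective, and
$$K_X+\Delta_X=\pi^*(K_{\PP^n}+\Delta)\sim0 .$$
So $(X,\Delta_X)$ is log canonical. Let $\Delta_M$ be the strict transform on $M$. The divisors $-\Delta_X$ and $-\Delta_M$ are the divisors of the same rational $n$-form, so the two pairs have the same discrepancies. Thus $(M,\Delta_M)$ is log canonical. As $M$ is smooth, $(M,(1-\delta)\Delta_M)$ is Kawamata log terminal. The class
$$\cD-\big(K_M+(1-\delta)\Delta_M\big)\equiv\cD-\delta K_M$$
is nef and big. The Kawamata--Viehweg theorem gives $H^i(M,\cD)=0$ for $i>0$.

It remains to move the points off $C$. Let $U$ be a small polydisc around $(p_1,\dots,p_N)$ in $(\PP^n)^N$, and let $(X_u)_{u\in U}$ be the family of blow-ups. We extend the flips to this family one after another, shrinking $U$ each time.

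The normal bundle of a center $\PP^{c-1}$ is $\cO(-1)^{n+1-c}$, with $c\ge2$. This bundle is rigid and has no $H^0$ or $H^1$. By Kodaira's stability theorem \cite{Ko}, the center extends to a family $\PP^{c-1}\times U$ with the same normal bundle. Blow it up. The exceptional divisor is $\PP^{c-1}\times\PP^{n-c}\times U$, and its normal bundle has degree $-1$ on the first factor. By the Fujiki--Nakano criterion \cite{FN}, it can be contracted smoothly along that factor.

We end with a smooth proper family $(M_u)$ of complex manifolds with central fiber $M$, where $M_u$ is isomorphic to $X_u$ in codimension one. By semicontinuity, $\cD$ has no higher cohomology on nearby fibers. Therefore
$$h^0(X_u,\cD)=h^0(M_u,\cD)=\chi(M_u,\cD)=\chi(M,\cD).$$
Since $U$ is Zariski dense, this is the value at general points. Proposition \ref{model}(2) finishes the proof.
\qed

\vskip 3mm
\noindent{\em Proof of Corollary} \ref{tame}.
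As long as (A) fails, a Cremona transformation lowers $d$. If (A) holds and $d>0$, then
$$\sum m_i\le\frac{N(n-1)}{n+1}\,d\le(n+1)d .$$
So (B) holds unless $N=(n+1)^2/(n-1)$ and all $m_i$ equal $m=(n-1)d/(n+1)$. This leaves the three listed systems. A dimension count for $k=1$ gives a plane cubic, a pencil of quadrics and a pencil of cubics. Their products give the stated numbers as lower bounds.

For the upper bounds, put the points in general position on an elliptic normal curve $C$ near $C_0$. Its normal bundle $\mathcal N$ is semistable of slope $N$. If a form in the system has multiplicity $i<m$ along $C$, its leading term is a nonzero section of
$$\operatorname{Sym}^i\mathcal N^\vee\otimes\cO_C(d)\otimes\cO_C\Big(-(m-i)\sum p_j\Big).$$
This is a general twist of a semistable bundle of degree zero on an elliptic curve, so it has no sections. Hence all forms in the system have multiplicity at least $m$ along $C$. Letting $C$ tend to $C_0$, we bound the dimension by the number of monomials $x^\nu$ of degree $d$ with $\nu_i+\nu_{i+1}\le2d/(n+1)$ for all $i$ modulo $n+1$. Summing shows that all these inequalities are equalities. There is one solution for $n=2$, and there are $k+1$ for $n=3$ and $n=5$.
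\qed

\vskip 3mm
\noindent{\em Proof of Corollary} \ref{wlp}.
(1) By \eqref{dual}, $[A]_d$ corresponds to a system on $\PP^{n+1}$. Any $n+2$ of its multiplicities have sum at most $nd$, and their total is at most $(n+1)d$. The same holds in degree $d-1$, since every positive multiplicity drops by one and none exceeds the degree. So Theorem \ref{main} applies in both degrees. The terms with $s\ge1$ vanish, as in the proof of Lemma \ref{cone}. Hence $\dim[A]_d-\dim[A]_{d-1}$ is the coefficient $F_d$ of $z^d$ in $\prod(1-z^{a_i})/(1-z)^{n+1}$, and
\begin{equation}\label{ker}
\dim\ker(\times\ell)=\dim[A/\ell A]_d-F_d .
\end{equation}
So far equality in (B) could be allowed. Applying Theorem \ref{main} to $A/\ell A$ proves (1).

For the other parts, the case $t=1$ and the degrees $d<t$ are trivial. Put $k=t-1\ge1$ and $\kappa=3d-(n+3)k$. For $s\ge1$ we have
$$\kappa_T=s\kappa-(s-1)d-|J|k .$$
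Assume (A) and (B). If $\kappa\le1$, all terms in (1) vanish and $\times\ell$ is injective. Let $d_0=\lceil((n+3)k+2)/3\rceil$ be the first degree with $\kappa\ge2$. There $\kappa\le4$. If $k\ge2$ and $d_0\ge5$, only the joins with $s=1$ and $J=\emptyset$ contribute in degree $d_0$, so the kernel is nonzero.

\vskip 2mm
(2) Here $n=4$, and (A) and (B) hold for $2d\le5k$. Products of forms in $\cL_4(5;3^8)$ and $\cL_4(2;1^8)$, both nonzero by a dimension count, show that $[A/\ell A]_d\ne0$ for $2d\le5k$. If $k=4$ or $k\ge6$, then $2d_0\le5k$, and the WLP fails in degree $d_0$.

If $k=1,2,3,5$, then $d_0=3,6,8,13$ and $2(d_0-1)\le5k$. So $\times\ell$ is injective below degree $d_0$. Cremona transformations give
\begin{align*}
(3;2^8)&\to(2;2^3,1^5)\to(0;1^3),\\
(6;4^8)&\to(4;4^3,2^5)\to(0;2^3),\\
(8;5^8)&\to(7;5^3,4^5)\to(5;4^3,3^3,2^2)\to(2;3,\dots),\\
(13;8^8)&\to(12;8^3,7^5)\to(10;7^3,6^3,5^2)\to(7;6,5^2,4^3,3^2)\\
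&\to(4;4,3^3,2^2,1^2)\to(1;2,\dots).
\end{align*}
In each case a multiplicity ends up exceeding the degree. Thus $[A/\ell A]_{d_0}=0$ and the WLP holds.

\vskip 2mm
(3) Here $n=5$, and (A) and (B) hold for $d<3k$. By Corollary \ref{tame}, $\dim[A/\ell A]_{3k}=k+1$. If $k\ge5$, then $d_0<3k$ and the WLP fails in degree $d_0$. For $k=1,2,3,4$ we find $F_{3k}=2,-6,-50,-184$. By \eqref{ker}, the WLP fails in degree $3k$ for $k=2,3,4$. For $k=1$, multiplication is injective up to degree $3$. One Cremona transformation gives $\cL_5(4;3^9)=0$, so it is surjective from degree $4$ on.
\qed

\vskip 3mm
The bound (B) is nearly the best uniform one. The system $\cL_3(4;2^9)$ satisfies (A) and has $\sum m_i=(n+1)d+2$. The right side of \eqref{formula} is $-1$, yet the system contains the square of the quadric through the nine points. Beyond (B) our method gives no formula for general points, and the question of \cite{MR} in full generality remains open.

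\begin{thebibliography}{99}

\bibitem{ACKM} C.\ Araujo, A.-M.\ Castravet, I.\ Kaur and D.\ Martinelli, {\em Gale duality, blowups and moduli spaces}, preprint.

\bibitem{Ba} S.\ Bauer, {\em Parabolic bundles, elliptic surfaces and $SU(2)$-representation spaces of genus zero Fuchsian groups}, Math.\ Ann.\ {\bf 290} (1991).

\bibitem{BL1} M.\ Boij and S.\ Lundqvist, {\em A classification of the weak Lefschetz property for almost complete intersections generated by uniform powers of general linear forms}, Algebra Number Theory {\bf 17} (2023).

\bibitem{BL2} M.\ Boij and S.\ Lundqvist, {\em On the Hilbert series of ideals generated by powers of general linear forms}, arXiv:2608.22823.

\bibitem{BDP1} M.C.\ Brambilla, O.\ Dumitrescu and E.\ Postinghel, {\em On a notion of speciality of linear systems in $\PP^n$}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 367} (2015).

\bibitem{BDP2} M.C.\ Brambilla, O.\ Dumitrescu and E.\ Postinghel, {\em On the effective cone of $\PP^n$ blown-up at $n+3$ points}, Exp.\ Math.\ {\bf 25} (2016).

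\bibitem{BDP3} M.C.\ Brambilla, O.\ Dumitrescu and E.\ Postinghel, {\em Weyl cycles on the blow-up of $\PP^4$ in eight points}, in ``The Art of Doing Algebraic Geometry,'' Birkh\"auser, 2023.

\bibitem{CCF} C.\ Casagrande, G.\ Codogni and A.\ Fanelli, {\em The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev.\ Mat.\ Complut.\ {\bf 32} (2019).

\bibitem{DL} C.\ De Volder and A.\ Laface, {\em On linear systems of $\PP^3$ through multiple points}, J.\ Algebra {\bf 310} (2007).

\bibitem{EL} L.\ Ein and R.\ Lazarsfeld, {\em Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in ``Complex Projective Geometry,'' Cambridge Univ.\ Press, 1992.

\bibitem{EG} G.\ Ellingsrud and L.\ G\"ottsche, {\em Variation of moduli spaces and Donaldson invariants under change of polarization}, J.\ Reine Angew.\ Math.\ {\bf 467} (1995).

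\bibitem{EI} J.\ Emsalem and A.\ Iarrobino, {\em Inverse system of a symbolic power I}, J.\ Algebra {\bf 174} (1995).

\bibitem{Fi} T.\ Fisher, {\em Pfaffian presentations of elliptic normal curves}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 362} (2010).

\bibitem{FQ} R.\ Friedman and Z.\ Qin, {\em Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces}, Comm.\ Anal.\ Geom.\ {\bf 3} (1995).

\bibitem{FN} A.\ Fujiki and S.\ Nakano, {\em Supplement to ``On the inverse of monoidal transformation''}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 7} (1971/72).

\bibitem{GNY} L.\ G\"ottsche, H.\ Nakajima and K.\ Yoshioka, {\em $K$-theoretic Donaldson invariants via instanton counting}, Pure Appl.\ Math.\ Q.\ {\bf 5} (2009).

\bibitem{Ha} B.\ Harbourne, {\em Complete linear systems on rational surfaces}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 289} (1985).

\bibitem{HSS} B.\ Harbourne, H.\ Schenck and A.\ Seceleanu, {\em Inverse systems, Gelfand-Tsetlin patterns and the weak Lefschetz property}, J.\ Lond.\ Math.\ Soc.\ {\bf 84} (2011).

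\bibitem{HL} D.\ Huybrechts and M.\ Lehn, ``The Geometry of Moduli Spaces of Sheaves,'' second edition, Cambridge Univ.\ Press, 2010.

\bibitem{Ko} K.\ Kodaira, {\em On stability of compact submanifolds of complex manifolds}, Amer.\ J.\ Math.\ {\bf 85} (1963).

\bibitem{LPS} A.\ Laface, E.\ Postinghel and L.J.\ Santana S\'anchez, {\em On linear systems with multiple points on a rational normal curve}, Linear Algebra Appl.\ {\bf 657} (2023).

\bibitem{MR} R.M.\ Mir\'o-Roig, {\em Harbourne, Schenck and Seceleanu's Conjecture}, arXiv:1606.00552.

\bibitem{Mu} S.\ Mukai, {\em Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502 (2005).

\bibitem{SX} B.\ Sturmfels and Z.\ Xu, {\em Sagbi bases of Cox-Nagata rings}, J.\ Eur.\ Math.\ Soc.\ {\bf 12} (2010).

\bibitem{Th} M.\ Thaddeus, {\em Stable pairs, linear systems and the Verlinde formula}, Invent.\ Math.\ {\bf 117} (1994).

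\end{thebibliography}
\end{document}
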